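# The least continuum compatible with the vanishing of higher derived limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf A$ be the Mardešić–Prasolov inverse system. We prove in ZFC that if $\lim^q\mathbf A=0$ for $1\le q\le n$, then $\mathfrak d\ge\aleph_{n+1}$. We also prove that adding $\aleph_{n+1}$ Cohen reals forces these limits to vanish. So the least value of the continuum compatible with vanishing in degrees $1,\dots,n$ is $\aleph_{n+1}$, and the least value compatible with vanishing in all positive degrees is $\aleph_{\omega+1}$. This answers a question of Bergfalk and Lambie-Hanson. Finally, Martin's Axiom implies $\lim^n\mathbf A=0$ for all $n\ge3$, so for these $n$ the hypothesis $\mathfrak d=\aleph_n$ does not imply $\lim^n\mathbf A\ne0$.

## 1. Introduction

For $x\in\omega^\omega$ let $I_x=\{(i,j):j\le x(i)\}$. For an abelian group $H$ and a set $S$, let $H^{(S)}$ be the group of finitely supported functions $S\to H$. The groups $H^{(I_x)}$ and their restriction maps form an inverse system $\mathbf A[H]$ over $(\omega^\omega,\le)$. We write $\mathbf A=\mathbf A[\mathbb Z]$ and $\mathfrak c=2^{\aleph_0}$.

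Mardešić and Prasolov [12] showed that if strong homology is additive on closed subsets of Euclidean spaces, then $\lim^n\mathbf A=0$ for all $n\ge1$. Bergfalk and Lambie-Hanson [5] proved this vanishing consistent relative to a weakly compact cardinal. They asked:

> What is the least value of $\mathfrak c$ compatible with $\lim^n\mathbf A=0$ for all $n\ge1$?

The question is repeated in [2, 4, 7] and is the motivating question of [1].

### Previous results

The best upper bound was $\aleph_{\omega+1}$. It is due to Bergfalk, Hrušák and Lambie-Hanson [4], who obtained vanishing by adding $\beth_\omega$ Cohen reals. Bannister [2] extended their result to all $\mathbf A[H]$. For $\lim^1\mathbf A$ alone, $\aleph_2$ Cohen reals suffice (Kamo [10]).

The best lower bound was $\aleph_2$, since $\mathfrak d=\aleph_1$ implies $\lim^1\mathbf A\ne0$ [8, 12]. It was open even whether $\mathfrak c\le\aleph_2$ implies that $\lim^1\mathbf A$ or $\lim^2\mathbf A$ is nonzero ([4, Question 7.3]; see [6]).

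The known nonvanishing theorems in higher degrees needed either large coefficient groups or guessing principles.

- Casarosa and Lambie-Hanson [7] proved that $\mathfrak d=\aleph_n$ implies $\lim^n\mathbf A[\mathbb Z^{(\omega_n)}]\ne0$.
- Refining [3, 15, 7], Bannister [1] proved that $\mathfrak d=\aleph_n$, together with $w\diamondsuit(S^{k+1}_k)$ for $1\le k<n$, implies $\lim^n\mathbf A\neq0$.
- Casarosa [6] derived $\lim^2\mathbf A\ne0$ from $\mathfrak d=\mathfrak c=\aleph_2$ and $\clubsuit(S^2_1)$.

### New results

Throughout, $1\le n<\omega$.

**Theorem A.** *If $\lim^q\mathbf A=0$ for $1\le q\le n$, then $\mathfrak d\ge\aleph_{n+1}$. If $\lim^q\mathbf A=0$ for all $q\ge1$, then $\mathfrak d\ge\aleph_{\omega+1}$.*

This answers the question above, as well as [4, Question 7.3] and [1, Question 8.2]. In particular, additivity of strong homology on closed subsets of Euclidean spaces implies $\mathfrak c\ge\aleph_{\omega+1}$.

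The new ingredient is that $\mathbf A$ can be decomposed as an inverse system of copies of itself. This allows us to enlarge the coefficient group and then apply the theorem of [7].

**Theorem B.** *Suppose $\lim^q\mathbf A=0$ for $1\le q\le n$. Then:*

1. *$\lim^q\mathbf A[H]=0$ for every abelian group $H$ and $1\le q<n$;*
2. *$\lim^n\mathbf A[F]=0$ for every free abelian group $F$.*

Thus vanishing in all positive degrees for $\mathbf A$ is equivalent to the same for every $\mathbf A[H]$. The latter is the condition that arises in Clausen and Scholze's condensed mathematics (see the introduction of [7]).

Theorem A is sharp for every $n$.

**Theorem C.** *Adding at least $\aleph_{n+1}$ Cohen reals to any model of ZFC forces $\lim^q\mathbf A[H]=0$ for all abelian groups $H$ and $1\le q\le n$.*

The proof uses none of the higher-dimensional $\Delta$-system lemmas of [4]. It also reproves the main theorem of [4] with $\aleph_\omega$ in place of $\beth_\omega$.

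**Corollary.** *The least value of $\mathfrak c$, and of $\mathfrak d$, compatible with $\lim^1\mathbf A=\dots=\lim^n\mathbf A=0$ is $\aleph_{n+1}$. For vanishing in all positive degrees it is $\aleph_{\omega+1}$. After adding $\aleph_n$ Cohen reals to a model of CH, $\lim^q\mathbf A\ne0$ exactly when $q\in\{0,n\}$.*

By Theorem A, $\mathfrak d=\aleph_n$ yields a nonzero derived limit in some degree between $1$ and $n$. The results of [1, 7, 15] might suggest that degree $n$ always works. This is false for every $n\ge3$.

**Theorem D.** *Assume $\mathrm{MA}+\neg\mathrm{CH}$. Then $\lim^2\mathbf A\ne0$, and $\lim^n\mathbf A=0$ for all $n\ge3$.*

Since MA is consistent with $\mathfrak d=\mathfrak c=\aleph_n$, the weak diamonds in the theorem of [1] cannot all be dropped when $n\geq3$. For $n=2$, we remove the guessing principles from [3, Theorem 4.1], [1, Theorem 3.1] and the theorem of [6] quoted above.

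**Theorem E.** *If $\mathfrak b=\mathfrak d=\aleph_2$ or $\mathfrak d=\mathfrak c=\aleph_2$, then $\lim^2\mathbf A\ne0$.*

## 2. Preliminaries

Write $L^q(H)=\lim^q\mathbf A[H]$. A *column* is a set $\{i\}\times\omega$. Let $E(H)$ be the group of functions $\omega\times\omega\to H$ supported on finitely many columns.

A function on $\omega\times\omega$ has finite support on every $I_x$ exactly when it belongs to $E(H)$. Hence
$$L^0(H)=E(H)=(H^\omega)^{(\omega)}.$$
Both $H\mapsto\mathbf A[H]$ and $H\mapsto E(H)$ are exact functors. So a short exact sequence $0\to H'\to H\to H''\to0$ gives an exact sequence
$$0\to L^1(H')\to L^1(H)\to L^1(H'')\to L^2(H')\to\cdots.\tag{1}$$

### Cochains and coherent families

Fix $H$ and $X\subseteq\omega^\omega$. For $s\in X^k$ let $I_s=\bigcap_{i<k}I_{s_i}$, with $I_\emptyset=\omega\times\omega$. Let $s^i$ be $s$ with its $i$th entry deleted. We regard functions on subsets of $\omega\times\omega$ as extended by zero. The *cutoff* $v|_Z$ agrees with $v$ on $Z$ and is zero elsewhere.

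For $k\ge0$, let $\widehat C^k(X)$ be the group of alternating families $\langle c(s):I_s\to H\mid s\in X^k\rangle$. Alternating families vanish on tuples with a repeated entry. Put
$$(dc)(s)=\sum_i(-1)^i\,c(s^i)|_{I_s}.$$
Let $C^k(X)$ be the subgroup of those $c$ with every $c(s)\in E(H)$. Thus $C^0(X)=E(H)$, and for $k\ge1$ the condition says that every $c(s)$ has finite support. Let $K^k(X)$ be the $k$th cohomology group of $C^\bullet(X)$.

We write $c{\restriction}X'$ for restriction to a smaller index set. Restrictions and cutoffs commute with $d$. If $c\in C^k(X)$ is a cocycle, $k\ge1$ and $x\in X$, then the cochain $c_x(s)=c(x^\frown s)$ satisfies
$$dc_x=c|_{I_x}.\tag{2}$$

The complex $\widehat C^\bullet(X)$ is the product, over $w\in\omega\times\omega$, of the augmented cochain complexes of the full simplices on $\{x\in X:w\in I_x\}$. It is therefore exact in positive degrees.

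A family $\Phi\in\widehat C^n(X)$ is *$n$-coherent* if $d\Phi\in C^{n+1}(X)$. It is *trivial* if $\Phi-d\Psi\in C^n(X)$ for some $\Psi\in\widehat C^{n-1}(X)$, called a *trivialization*. These are the usual notions. By exactness of $\widehat C^\bullet(X)$, the map $\Phi\mapsto d\Phi$ identifies the $n$-coherent families modulo the trivial ones with $K^{n+1}(X)$. We use $=^*$ for equality at all but finitely many points of the common domain.

### Results we quote

**(F1)** Pulling an inverse system back along an order-preserving map of directed sets with cofinal image does not change its derived limits [13; 11, §14].

**(F2)** For a system $\mathbf D$ over a product $P\times Q$ of directed sets there is a first-quadrant spectral sequence
$$E_2^{p,q}=\lim\nolimits^p_{x\in P}\lim\nolimits^q_{y\in Q}\mathbf D_{x,y}\ \Longrightarrow\ \lim\nolimits^{p+q}\mathbf D.$$
This is the Grothendieck spectral sequence [16, §5.8] of $\lim_P\circ\lim_Q$.

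**(F3)** For $n\ge1$, $L^n(H)$ is the group of $n$-coherent families on $\omega^\omega$ modulo the trivial ones. Thus $L^n(H)\cong K^{n+1}(\omega^\omega)$. A coherent family on a $\le^*$-cofinal subset of $X$ extends to a coherent family on $X$ [7, §2].

**(F4)** If $|X|<\aleph_n$, every $n$-coherent family on $X$ is trivial [9; 7, Proposition 2.7].

**(F5)** If $\mathfrak d=\aleph_n$, then $L^n(\mathbb Z^{(\omega_n)})\ne0$ [7, Theorem A(1)].

**(F6)** Suppose $X$ has a $<^*$-increasing cofinal sequence of length $\omega_1$, and $g\in\omega^\omega$ satisfies $g\not\le^*x$ for all $x\in X$. Then there is a $\mathbb Z$-valued $1$-coherent family $\Theta$ on $X$ that is *nontrivial below $g$*: no $\psi:I_g\to\mathbb Z$ satisfies $\psi=^*\Theta_x$ for all $x\in X$. This is [1, Lemma 3.4], which rests on [14, Theorem 3.3.13], combined with (F3).

## 3. The lower bound: Theorems A and B

**Lemma 3.1.** *If $L^q(H)=0$ for $1\le q<n$, then $L^n(H^\omega)$ embeds in $L^n(H)$.*

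*Proof.* Let $P=\omega^\omega$ and $Q=\omega^{\omega\times\omega}$, ordered pointwise. For $(x,y)\in P\times Q$ put
$$S(x,y)=\{(i,j,k):j\le x(i),\ k\le y(i,j)\},\qquad \mathbf D_{x,y}=H^{(S(x,y))},$$
with restrictions as bonding maps. We compute the derived limits of $\mathbf D$ in two ways.

Let $\mathcal J$ be the ideal of all $S\subseteq\omega^3$ such that $\{(j,k):(i,j,k)\in S\}$ is finite for every $i$. The map $(x,y)\mapsto S(x,y)$ is order-preserving and has cofinal image in $\mathcal J$. A bijection $\omega^2\to\omega$, applied to the last two coordinates, identifies $\mathcal J$ with the ideal of subsets of $\omega\times\omega$ meeting every column in a finite set. The sets $I_x$ are cofinal in that ideal. Two applications of (F1) give
$$\lim\nolimits^n\mathbf D\cong L^n(H).$$

Now fix $x$. The set $I_x$ is countably infinite, and
$$\mathbf D_{x,y}=\bigoplus_{w\in I_x}H^{y(w)+1}.$$
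So $y\mapsto\mathbf D_{x,y}$ is the pullback of $\mathbf A[H]$ along the surjection $Q\to\omega^{I_x}\cong\omega^\omega$. By (F1), $\lim^q_y\mathbf D_{x,y}\cong L^q(H)$, which is zero for $1\le q<n$. In degree zero,
$$\lim\nolimits_y\mathbf D_{x,y}=(H^\omega)^{(I_x)}=\mathbf A[H^\omega]_x,$$
and this identification commutes with the restriction maps in $x$.

In the spectral sequence (F2) we therefore have $E_2^{n,0}=L^n(H^\omega)$, and $E_2^{p,q}=0$ for $1\le q<n$. The differentials leaving position $(n,0)$ are zero. Those entering it come from the positions $(n-r,r-1)$ with $2\le r\le n$, where the terms vanish. Hence $E_2^{n,0}=E_\infty^{n,0}$, which is a subgroup of $\lim^n\mathbf D\cong L^n(H)$. ∎

**Lemma 3.2.** *Let $U=(\mathbb Q\oplus\mathbb Q/\mathbb Z)^{(\mathfrak c)}$. If $L^q(U)=0$ for $1\le q\le m$, then $L^q(H)=0$ for every abelian group $H$ and $1\le q\le m$.*

*Proof.* A cocycle representing an element of $L^q(H)$ takes its values in a subgroup of size at most $\mathfrak c$. So we may assume $|H|\le\mathfrak c$. Choose an exact sequence $0\to H\to D\to D'\to0$ with $D,D'$ divisible of size at most $\mathfrak c$. By the structure theorem for divisible groups, both are isomorphic to direct summands of $U$. So $L^q(D)=L^q(D')=0$ for $1\le q\le m$, and (1) gives the result. ∎

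**Proof of Theorem B.** Let $\Pi=\mathbb Z^\omega$. By Lemma 3.1,
$$L^q(\Pi)=0\qquad(1\le q\le n).$$

Apply $\operatorname{Hom}(-,\mathbb Z)$ to a free resolution $0\to\mathbb Z^{(\omega)}\to\mathbb Z^{(\omega)}\to\mathbb Q\to0$. This gives an exact sequence
$$0\to\Pi\to\Pi\to\operatorname{Ext}(\mathbb Q,\mathbb Z)\to0.$$
It is classical that $\operatorname{Ext}(\mathbb Q,\mathbb Z)\cong\widehat{\mathbb Z}/\mathbb Z\cong\mathbb Q^{(\mathfrak c)}$. By (1), $L^q(\mathbb Q^{(\mathfrak c)})=0$ for $1\le q<n$.

Next consider
$$0\to\Pi\to\Pi\otimes\mathbb Q\to T\to0.$$
The middle group is isomorphic to $\mathbb Q^{(\mathfrak c)}$, so (1) gives $L^q(T)=0$ for $1\le q<n$. The group $T$ is divisible and torsion. For each prime $p$, its subgroup $T[p]\cong\Pi/p\Pi\cong(\mathbb Z/p)^\omega$ has dimension $\mathfrak c$. Hence $T\cong(\mathbb Q/\mathbb Z)^{(\mathfrak c)}$. Lemma 3.2 now gives part 1.

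Let $F$ be free. Subgroups of $F$ are free, so as in Lemma 3.2 we may assume $|F|\le\mathfrak c$. Since $\Pi$ has torsion-free rank $\mathfrak c$, we may then assume $F\subseteq\Pi$. The map $L^n(F)\to L^n(\Pi)=0$ is injective. For $n=1$ this is immediate from (1). For $n>1$ it follows from (1) and $L^{n-1}(\Pi/F)=0$. ∎

**Proof of Theorem A.** Suppose $\lim^q\mathbf A=0$ for $1\le q\le n$, but $\mathfrak d=\aleph_m$ with $1\le m\le n$. Theorem B gives $L^m(\mathbb Z^{(\omega_m)})=0$, contradicting (F5).

If all the higher limits vanish, it follows that $\mathfrak d\ge\aleph_\omega$. Since $\mathfrak d$ has uncountable cofinality, $\mathfrak d\ge\aleph_{\omega+1}$. ∎

## 4. The upper bound: Theorem C

Fix a coefficient group $H$ in the ground model. For a set $J$, let $\mathbb C_J$ be the finite support product of copies of $\omega^{<\omega}$ indexed by $J$. It adds Cohen reals $a_\xi\in\omega^\omega$ for $\xi\in J$.

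The first lemma is a form of the propagation of trivializations used in [4] and [2].

**Lemma 4.1.** *Let $X\subseteq Y\subseteq\omega^\omega$ and $k\ge1$. If $K^p(X)=0$ for all $p<k$, then the restriction map $K^k(Y)\to K^k(X)$ is injective.*

*Proof.* Let $c\in C^k(Y)$ be a cocycle with $c{\restriction}X$ a coboundary. Extend a primitive of $c{\restriction}X$ by zero and subtract its coboundary. We may thus assume $c{\restriction}X=0$.

Suppose $1\le m\le k$ and $c$ vanishes on all tuples with fewer than $m$ entries outside $X$. Linearly order $Y\setminus X$. For increasing $t\in(Y\setminus X)^m$, define $c_t\in C^{k-m}(X)$ by $c_t(s)=c(t^\frown s)$. In the equation $dc(t^\frown s)=0$, the terms that omit an entry of $t$ vanish. So $c_t$ is a cocycle.

If $m=k$, then every $c_t$ is zero because $K^0(X)=0$. Hence $c=0$.

If $m<k$, write $c_t=db_t$. After a cutoff, $b_t$ is supported in $I_t$. Define an alternating $b\in C^{k-1}(Y)$ by $b(t^\frown s)=(-1)^mb_t(s)$, letting $b$ vanish on tuples that do not have exactly $m$ entries outside $X$. Then $c-db$ vanishes on all tuples with at most $m$ entries outside $X$. Replace $c$ by $c-db$ and continue with $m+1$. ∎

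The next lemma is the main step. It is a higher-dimensional version of the fact that a nontrivial $1$-coherent family does not extend to a Cohen real (compare [1, Lemma 6.2]). In its statement the set $X$ stays fixed, while cochains and cohomology are computed in the model in question.

**Lemma 4.2.** *Let $k\ge1$ and $X\subseteq\omega^\omega$. Assume that every $\mathbb C_J$ forces $K^p(X)=0$ for all $p<k$. Let $c\in C^k(X)$ be a cocycle. Suppose that for some $J$ and $\eta\in J$, a condition $r\in\mathbb C_J$ forces that $c|_{I_{\dot a_\eta}}$ is a coboundary. Then $c$ is a coboundary in the ground model.*

*Proof.* Take $k$ copies of $\mathbb C_J$, indexed by $k=\{0,\dots,k-1\}$. Let $\dot y_i$ be the copy of $\dot a_\eta$ in the $i$th factor. For $u\subseteq k$ and $N<\omega$ put
$$\dot Z_u=\bigcap_{i\in u}I_{\dot y_i},\qquad R_N=(\omega\setminus N)\times\omega,$$
where $Z_\emptyset=\omega\times\omega$.

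Given $\vec r\in(\mathbb C_J)^k$ and $N$, let $D^p_u$ be the group of $(\mathbb C_J)^u$-names for elements of $C^p(X)$ supported in $\dot Z_u\cap R_N$. Names are taken below $\vec r{\restriction}u$ and modulo forced equality. In particular, $D^p_\emptyset$ consists of ground-model cochains. Put
$$D^{p,q}=\bigoplus_{|u|=q}D^p_u,\qquad D^{p,-1}=0.$$
Besides $d:D^{p,q}\to D^{p+1,q}$, we have $\partial:D^{p,q}\to D^{p,q+1}$ given by
$$(\partial v)_u=\sum_{i\in u}\varepsilon(i,u)\,v_{u\setminus\{i\}}|_{\dot Z_u},\qquad \varepsilon(i,u)=(-1)^{|\{j\in u:\,j<i\}|}.$$
Then $\partial^2=0$ and $d\partial=\partial d$. Both maps commute with strengthening $\vec r$ and with cutting off to a larger $N$.

**Step 1: a sequence of primitives.** Begin with $N=0$ and $\vec r=(r,\dots,r)$. We construct $e_q\in D^{k-q,q}$ for $0\le q\le k$ with
$$e_0=c,\qquad de_{q+1}=\partial e_q.\tag{3}$$
The hypothesis on $r$ provides $e_1$. Suppose $1\le q<k$ and $e_q$ has been chosen. Then $d\partial e_q=\partial\partial e_{q-1}=0$. So each component of $\partial e_q$ names a cocycle of degree $k-q<k$ in a Cohen extension. By assumption this cocycle is a coboundary. Choosing names for primitives and cutting them off to $\dot Z_u$ gives $e_{q+1}$.

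The last term $e_k$ is a single name for an element of $E(H)$. Strengthen $\vec r$ and choose $N$ so that $\vec r$ forces $e_k|_{R_N}=0$ and each $r_i(\eta)$ has length at most $N$. Fix these $\vec r$ and $N$, and cut every $e_q$ off to $R_N$. The equations $de_{q+1}=\partial e_q$ still hold, and now
$$e_0=c|_{R_N},\qquad e_k=0.$$

**Step 2: if $p\ge1$, $0\le q<k$, $v\in D^{p,q}$ and $\partial v=0$, then $v\in\partial D^{p,q-1}$.**

Linearly order $X$. The complex $D^{p,\bullet}$ is a product of complexes, one for each increasing $s\in X^p$. So fix $s$ and put $\Omega=I_s\cap R_N$. Since $p\ge1$, we have $\Omega\subseteq I_f$ for some $f\in\omega^\omega$.

Each $v_u$ now names an element of the ground-model set $H^{(\Omega)}$. These finitely many names involve only countably many coordinates, so we may assume that $J$ is countable. Let $T_i\subseteq(\omega^\omega)^J$ be the basic open set determined by $r_i$, and let $T_u=\prod_{i\in u}T_i$.

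Such a name is represented by a locally constant function from a dense open subset of $T_u$ to $H^{(\Omega)}$, whose value at $(t_i)_{i\in u}$ is supported in $\bigcap_{i\in u}I_{t_i(\eta)}$. Conversely, every such function represents a name. By local constancy, a forced equation between such names holds at every point where all its terms are defined.

Fix $i<k$. Call $t\in T_i$ *good* if, for every $u$ of size $q$ containing $i$, the section of $\operatorname{dom}v_u$ at $t$ is dense in $T_{u\setminus\{i\}}$. By the Kuratowski–Ulam theorem, the good points are comeager.

For $m\ge N$, let $\pi_m$ be a permutation of $\omega$ that exchanges the intervals $[0,f(m))$ and $[f(m),2f(m))$ and fixes everything else. Applying $\pi_m$ to the value $t(\eta)(m)$, for every $m\ge N$, defines a homeomorphism $\pi$ of $T_i$. Choose $t$ such that both $t$ and $t'=\pi(t)$ are good. Since $\max(l,\pi_m(l))\ge f(m)$ for every $l$,
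$$\Omega\subseteq I_{t(\eta)}\cup I_{t'(\eta)}.$$
Put $\Omega_0=\Omega\cap I_{t(\eta)}$ and $\Omega_1=\Omega\setminus\Omega_0$. For $u\ni i$ define
$$\rho(v_u)=v_u(t,\cdot)|_{\Omega_0}+v_u(t',\cdot)|_{\Omega_1},$$
where $t$ and $t'$ are substituted in coordinate $i$. This represents a name of the required kind for $u\setminus\{i\}$. For $|w|=q-1$ let
$$h_w=\begin{cases}\varepsilon(i,w\cup\{i\})\,\rho(v_{w\cup\{i\}})&\text{if }i\notin w,\\ 0&\text{if }i\in w.\end{cases}$$
If $q=0$, let $h=0$.

Suppose $|u|=q$ and $i\notin u$, and put $u^+=u\cup\{i\}$. Substitute $t$ and $t'$ in the equation $(\partial v)_{u^+}=0$, cut off to $\Omega_0$ and $\Omega_1$ respectively, and add. Because $\Omega_0\subseteq I_{t(\eta)}$ and $\Omega_1\subseteq I_{t'(\eta)}$, we obtain
$$\varepsilon(i,u^+)\,v_u+\sum_{j\in u}\varepsilon(j,u^+)\,\rho(v_{u^+\setminus\{j\}})|_{\dot Z_u}=0.$$
Since $\varepsilon(j,u)\,\varepsilon(i,u^+\setminus\{j\})=-\varepsilon(i,u^+)\,\varepsilon(j,u^+)$, this says that $v_u=(\partial h)_u$.

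So $v-\partial h$ vanishes at every $u$ that omits $i$. Moreover, if $j\ne i$ and $v$ vanishes at every set that omits $j$, then so do $h$ and $\partial h$. Perform this correction successively for $i=0,\dots,k-1$, choosing new points $t,t'$ each time. The result vanishes at every proper subset of $k$. As $q<k$, it is zero. This completes Step 2.

**Step 3: return to the ground model.** We have $\partial e_{k-1}=de_k=0$. Suppose that $1\le q<k$, that $\partial e_q=0$, and that $de_{j+1}=\partial e_j$ for all $j<q$. By Step 2, $e_q=\partial h$ for some $h\in D^{k-q,q-1}$. Then
$$\partial(e_{q-1}-dh)=de_q-d\partial h=0.$$
Replace $e_{q-1}$ by $e_{q-1}-dh$. This does not change $de_{q-1}$, so our suppositions now hold for $q-1$.

Eventually we reach $\partial e_0=0$, and Step 2 gives $e_0=0$. We changed $e_0$ only by the coboundary of an element of $D^{k-1,0}$, which is a ground-model cochain. Hence $c|_{R_N}$ is a coboundary in the ground model.

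Finally, $c|_{N\times\omega}$ is a coboundary too. Indeed, on finitely many columns $C^\bullet(X)$ coincides with $\widehat C^\bullet(X)$, which is exact in positive degrees. ∎

**Proposition 4.3.** *Let $k<\omega$ and $B\subseteq J$ with $|B|\ge\aleph_k$. Then $\mathbb C_J$ forces that $K^p(Y)=0$ whenever $p\le k$ and $\{a_\xi:\xi\in B\}\subseteq Y\subseteq\omega^\omega$.*

*Proof.* We use induction on $k$, for all $B$ and $J$ at once. For $k=0$, genericity gives $\bigcup_{\xi\in B}I_{a_\xi}=\omega\times\omega$, so $K^0(Y)=0$.

Let $k\ge1$. In $V$ choose $B_0\subseteq B$ of size $\aleph_{k-1}$. In $V[G]$ put $X=\{a_\xi:\xi\in B_0\}$. By induction, $K^p(X)=K^p(Y)=0$ for $p<k$.

Let $c\in C^k(Y)$ be a cocycle. Its restriction to $X$ is coded by a function from $B_0^k$ to the ground-model set $H^{(\omega\times\omega)}$. By the countable chain condition, there is $S\in V$ of size $\aleph_{k-1}$ with $B_0\subseteq S\subseteq J$ and
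$$c{\restriction}X\in W:=V[G{\restriction}S].$$
Choose $\eta\in B\setminus S$. Since $a_\eta\in Y$, equation (2) shows that $(c{\restriction}X)|_{I_{a_\eta}}$ is a coboundary in $V[G]$. This model is a $\mathbb C_{J\setminus S}$-extension of $W$.

Every Cohen extension of $W$ is a Cohen extension of $V$ whose index set contains $B_0$. By induction, it satisfies $K^p(X)=0$ for $p<k$. So Lemma 4.2 applies in $W$, and $c{\restriction}X$ is a coboundary. By Lemma 4.1, applied in $V[G]$, so is $c$. ∎

**Proof of Theorem C.** Apply Proposition 4.3 with $k=n+1$ and $Y=\omega^\omega$. By (F3), the extension satisfies $L^q(H)=0$ for $1\le q\le n$ and every ground-model group $H$. This includes $(\mathbb Q\oplus\mathbb Q/\mathbb Z)^{(\kappa)}$ for every cardinal $\kappa$. Lemma 3.2, applied in the extension, gives the result for all groups. ∎

**Proof of the Corollary.** The lower bounds are Theorem A. Over a model of GCH, adding $\kappa$ Cohen reals for $\kappa=\aleph_{n+1}$ or $\kappa=\aleph_{\omega+1}$ gives $\mathfrak d=\mathfrak c=\kappa$. So Theorem C shows that the bounds are attained.

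After adding $\aleph_n$ Cohen reals to a model of CH, we have $\mathfrak d=\mathfrak c=\aleph_n$. The limits in degrees $1\le q<n$ vanish by Theorem C, and those in degrees $q>n$ vanish by (F4). By Theorem A, $\lim^n\mathbf A\ne0$. ∎

## 5. Martin's Axiom: Theorem D

From now on $H=\mathbb Z$. For $n\ge2$, finite partial trivializations can always be amalgamated.

**Lemma 5.1.** *Let $n\ge2$, let $c\in C^{n+1}(X)$ be a cocycle, and let $F,F'\subseteq X$ be finite. Suppose $b\in C^n(F)$ and $b'\in C^n(F')$ agree on $F\cap F'$, with $db=c{\restriction}F$ and $db'=c{\restriction}F'$. Then they have a common extension $b''\in C^n(F\cup F')$ with $db''=c{\restriction}(F\cup F')$.*

*Proof.* We work at one point $w\in\omega\times\omega$ at a time. Let $\Delta$ be the full simplex on $\{x\in F\cup F':w\in I_x\}$. Let $\Sigma$ be the union of the face spanned by the vertices in $F$ and the face spanned by those in $F'$.

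Evaluation at $w$ turns $c$ into a simplicial $n$-cocycle $c_w$ on $\Delta$. It turns $b\cup b'$ into an $(n-1)$-cochain $b_w$ on $\Sigma$ whose coboundary is $c_w{\restriction}\Sigma$. Choose $\beta$ on $\Delta$ with $d\beta=c_w$.

The complex $\Sigma$ is empty, contractible, or a disjoint union of two simplices. Since $n\ge2$, we have $H^{n-1}(\Sigma;\mathbb Z)=0$. Hence $b_w-\beta{\restriction}\Sigma=d\gamma$ for some $\gamma$. Extend $\gamma$ by zero to $\Delta$ and put $b''_w=\beta+d\gamma$.

For all but finitely many $w$, both $c_w$ and $b_w$ are zero, and there we take $b''_w=0$. Thus $b''$ has finite supports. ∎

**Proposition 5.2.** *Assume MA. Then $K^k(X)=0$ whenever $k\ge3$ and $|X|<\mathfrak c$. Moreover, $\lim^n\mathbf A=0$ for all $n\ge3$.*

*Proof.* Let $c\in C^k(X)$ be a cocycle, with $k\ge3$ and $|X|<\mathfrak c$. Consider the pairs $(F,b)$ with $F\subseteq X$ finite, $b\in C^{k-1}(F)$ and $db=c{\restriction}F$, ordered by extension.

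For finite $F$ the group $C^{k-1}(F)$ is countable. So by the $\Delta$-system lemma, any uncountable set of conditions contains two that agree on the intersection of their domains. These are compatible by Lemma 5.1, so the poset is ccc.

For each $x\in X$, the conditions with $x\in F$ are dense: amalgamate with $(\{x\},0)$. A filter meeting these dense sets yields a primitive of $c$. This proves the first assertion.

Now let $n\ge3$ and let $c\in C^{n+1}(\omega^\omega)$ be a cocycle. Enumerate $\omega^\omega$ in order type $\mathfrak c$. We build a primitive $b$ along the initial segments, taking unions at limits.

Suppose $db=c{\restriction}X$ on an initial segment $X$, and let $x$ be the next element. By (2),
$$z=b|_{I_x}-c_x{\restriction}X\in C^n(X)$$
is a cocycle. By the first assertion, $z=de$ for some $e$, which we may take supported in $I_x$. Extend $b$ by setting $b(x^\frown t)=e(t)$ and alternating. Then
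$$db(x^\frown s)=b(s)|_{I_x}-de(s)=c(x^\frown s),$$
as required. ∎

To obtain nonvanishing in degree $2$, we use the recursive scheme of [3]. In place of a guessing principle, we multiply a nontrivial $1$-coherent family by a fast-growing function.

**Proposition 5.3.** *Suppose $\mathfrak b=\mathfrak d=\kappa\ge\aleph_2$, and every $2$-coherent family on a set of size less than $\kappa$ is trivial. Then $\lim^2\mathbf A\ne0$.*

*Proof.* The cardinal $\kappa$ is regular. Fix a $<^*$-increasing cofinal sequence $\langle f_\alpha:\alpha<\kappa\rangle$ of positive functions, and write $\alpha$ for the index $f_\alpha$. Call $\psi:I_\alpha\to\mathbb Z$ *$\delta$-small* if $|\psi(i,j)|<f_\delta(i)/4$ for all but finitely many $(i,j)\in I_\alpha$. Each $\psi$ is $\delta$-small for all sufficiently large $\delta<\kappa$.

We construct a $2$-coherent family $\Phi$ by recursion. At stage $\delta$, choose a trivialization $\Upsilon^\delta$ of $\Phi{\restriction}\delta$. If possible, choose it so that all its members are $\delta$-small. If $\operatorname{cf}\delta=\omega_1$, use (F6) to choose a $1$-coherent $\Theta^\delta$ on $\{f_\alpha:\alpha<\delta\}$ that is nontrivial below $f_\delta$. Otherwise let $\Theta^\delta=0$. For $\alpha<\delta$ and $(i,j)\in I_\alpha\cap I_\delta$ put
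$$\Phi_{\alpha\delta}(i,j)=-\Upsilon^\delta_\alpha(i,j)-f_\delta(i)\,\Theta^\delta_\alpha(i,j).$$
Then $\Phi_{\beta\delta}-\Phi_{\alpha\delta}+\Phi_{\alpha\beta}=^*0$ for $\alpha<\beta<\delta$, so coherence is preserved.

Suppose $\Psi$ trivializes $\Phi$. By a closure argument, there is $\delta<\kappa$ of cofinality $\omega_1$ such that $\Psi_\alpha$ is $\delta$-small for all $\alpha<\delta$. Then all $\Upsilon^\delta_\alpha$ were chosen $\delta$-small as well. From $\Psi_\delta-\Psi_\alpha=^*\Phi_{\alpha\delta}$ we get
$$\left|\frac{\Psi_\delta(i,j)}{f_\delta(i)}+\Theta^\delta_\alpha(i,j)\right|<\frac12$$
for all but finitely many $(i,j)\in I_\alpha\cap I_\delta$. Rounding $-\Psi_\delta(i,j)/f_\delta(i)$ to a nearest integer therefore trivializes $\Theta^\delta$ below $f_\delta$, a contradiction. By (F3), $\lim^2\mathbf A\ne0$. ∎

**Proof of Theorem D.** Under $\mathrm{MA}+\neg\mathrm{CH}$ we have $\mathfrak b=\mathfrak d=\mathfrak c\ge\aleph_2$. Proposition 5.2 gives vanishing for $n\ge3$. Its case $k=3$ is the remaining hypothesis of Proposition 5.3. ∎

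## 6. The case $\mathfrak d=\aleph_2$: Theorem E

If $\mathfrak b=\mathfrak d=\aleph_2$, the result follows from Proposition 5.3 and (F4). So assume $\mathfrak b=\aleph_1$ and $\mathfrak d=\mathfrak c=\aleph_2$.

Fix a continuous increasing chain $\langle M_\alpha:\alpha<\omega_2\rangle$ of elementary submodels of a large $H(\theta)$, each of size $\aleph_1$. We require that $\omega_1\subseteq M_0$, that $M_\alpha\in M_{\alpha+1}$, and that the union contains all reals. Put $X_\alpha=M_\alpha\cap\omega^\omega$.

Let $\operatorname{cf}\delta=\omega_1$. Every countable subset of $X_\delta$ lies in some $X_\beta$ with $\beta<\delta$. It is covered by a proper initial segment of an $\omega_1$-enumeration of $X_\beta$ belonging to $M_{\beta+1}$, so it has a $<^*$-bound in $X_\delta$. Hence $X_\delta$ has a $<^*$-increasing cofinal sequence of length $\omega_1$. Since $\mathfrak d=\aleph_2$, we can also fix $g_\delta\in X_{\delta+1}$ with $g_\delta\not\le^*x$ for all $x\in X_\delta$.

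We construct a $2$-coherent family $\Phi$ along the sets $X_\alpha$, starting with zero on $X_0$ and taking unions at limits. At stage $\alpha$ we choose a trivialization $\Upsilon^\alpha$ of $\Phi{\restriction}X_\alpha$, which exists by (F4). We extend it by zero to $X_{\alpha+1}$ and put $\Phi_{xy}=\Upsilon^\alpha_y-\Upsilon^\alpha_x$ on the new pairs. This preserves coherence.

If $\Psi$ trivializes the resulting family and $\operatorname{cf}\delta=\omega_1$, then
$$\Psi_x-\Upsilon^\delta_x=^*\Psi_{g_\delta}\qquad(x\in X_\delta).\tag{4}$$
We now choose $\Upsilon^\delta$ at the stages of cofinality $\omega_1$ so that no such $\Psi$ exists. Note that adding a $1$-coherent family to a trivialization gives another trivialization.

**Case 1: $2^{\aleph_1}=\aleph_2$.** Since $\mathfrak b=\aleph_1$, the set $X_0$ contains an unbounded family of increasing functions. Such a family is unbounded on every infinite subset of $\omega$. So every infinite subset of any $I_y$ has infinite intersection with some $I_x$, $x\in X_0$. It follows that two trivializations of $\Phi{\restriction}X_\delta$ that agree on $X_0$ agree modulo finite at every index.

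Enumerate $\widehat C^1(X_0)$ as $\langle\Gamma^\delta:\delta<\omega_2,\ \operatorname{cf}\delta=\omega_1\rangle$. At stage $\delta$ choose a trivialization $\Lambda$ of $\Phi{\restriction}X_\delta$, extending $\Gamma^\delta$ if possible. By (F6), choose a $1$-coherent $\Theta$ on $X_\delta$ that is nontrivial below $g_\delta$. Let $\Upsilon^\delta=\Lambda+\Theta$.

Suppose $\Psi$ trivializes $\Phi$, and take $\delta$ with $\Gamma^\delta=\Psi{\restriction}X_0$. At that stage $\Lambda$ extended $\Gamma^\delta$, so $\Lambda_x=^*\Psi_x$ for all $x\in X_\delta$. By (4), $-\Psi_{g_\delta}$ trivializes $\Theta$ below $g_\delta$, a contradiction.

**Case 2: $2^{\aleph_1}>\aleph_2$.** We adapt a counting argument of Casarosa [6], working modulo $M_\delta$. At stage $\delta$, let $\langle x_\xi:\xi<\omega_1\rangle$ be $<^*$-increasing and cofinal in $X_\delta$. The sets
$$D_\xi=(I_{x_{\xi+1}}\setminus I_{x_\xi})\cap I_{g_\delta}$$
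are infinite. Let $N_\xi\subseteq\mathbb Z^{D_\xi}$ be the subgroup of restrictions of functions in $M_\delta\cap\mathbb Z^{\omega\times\omega}$. It contains the finitely supported functions. It is proper because $|M_\delta|<\mathfrak c$.

The group $\prod_{\xi<\omega_1}\mathbb Z^{D_\xi}/N_\xi$ has size at least $2^{\aleph_1}>\mathfrak c$. So there are $r_\xi\in\mathbb Z^{D_\xi}$ such that no $\psi:I_{g_\delta}\to\mathbb Z$ satisfies
$$\psi{\restriction}D_\xi+r_\xi\in N_\xi\quad\text{for all }\xi<\omega_1.\tag{5}$$

There is a $1$-coherent family $\Theta$ on $X_\delta$ with arbitrarily prescribed restrictions $\Theta_{x_{\xi+1}}{\restriction}D_\xi$. To see this, define $\Theta_{x_\xi}$ by recursion. At successors, copy $\Theta_{x_\xi}$ on $I_{x_\xi}\cap I_{x_{\xi+1}}$, use the prescribed values on $D_\xi$, and put zero elsewhere. At limits, use (F4) with $n=1$. Finally, extend to $X_\delta$ by (F3). We can therefore choose $\Upsilon^\delta$ with $\Upsilon^\delta_{x_{\xi+1}}{\restriction}D_\xi=r_\xi$ for all $\xi$.

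Suppose $\Psi$ trivializes $\Phi$. Choose $\delta$ of cofinality $\omega_1$ such that $\Psi_x\in M_\delta$ for all $x\in X_\delta$. By (4),
$$\Psi_{g_\delta}{\restriction}D_\xi+r_\xi=^*\Psi_{x_{\xi+1}}{\restriction}D_\xi\in N_\xi$$
for every $\xi$. So $\Psi_{g_\delta}$ satisfies (5), a contradiction. This proves Theorem E. ∎

We have not determined whether $\mathfrak d=\aleph_2$ alone implies $\lim^2\mathbf A\ne0$ [1, Question 8.1]. By Theorems A and E, a counterexample would have to satisfy $\lim^1\mathbf A\ne0$ and $\mathfrak b<\mathfrak d<\mathfrak c$.
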